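\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}{Example}

\renewcommand\S{\mathcal S}
\newcommand\C{\mathcal C}
\newcommand\B{\mathcal B}
\newcommand\F{\mathcal F}
\newcommand\E{\mathbb E}
\newcommand\wh{\widehat}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\mob}{mob}

\title{Descent sets of permutations of arbitrary cycle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elizalde found a bijection from $(n+1)$-cycles to permutations of $n$ letters that keeps the descents among the first $n$ entries. We extend his theorem to all cycle types, and to signed permutations, with a different bijection built from one-letter insertions. These insertions also control the complete descent set. We use them to prove a conjecture of Elizalde and Troyka with sharp bounds, and to determine when descent set and cycle type are asymptotically independent in total variation. Prescribing the descent set has a vanishing effect on the cycle type if and only if the longest monotone run has length $o(n)$. Prescribing the cycle type has a vanishing effect on the descent set if and only if there are $o(n^{3/4})$ fixed points.
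\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cycle types, descents, and sign words}

Write $\S_n$ for the symmetric group on $[n]=\{1,\dots,n\}$, with $\S_0$ consisting of the empty permutation. For a partition $\lambda\vdash n$, let $\C_\lambda$ be the class of permutations of cycle type $\lambda$, and let $m_i=m_i(\lambda)$ be the number of parts equal to $i$. We abbreviate $\C_{(n)}$ to $\C_n$.

A sequence $w=w_1\dots w_n$ of distinct numbers has {\em descent set} $D(w)=\{i:w_i>w_{i+1}\}$. We identify a set $I\subseteq[n-1]$ with the word $u=u_1\dots u_{n-1}$ in which $u_i=-1$ for $i\in I$ and $u_i=+1$ otherwise, and we call the word of $D(w)$ the {\em sign word} of $w$. Let $\beta(u)=\beta(I)$ be the number of permutations in $\S_n$ with descent set $I$, and let $\beta_\lambda(u)=\beta_\lambda(I)$ be the number of them that lie in $\C_\lambda$.

Deleting from $u$ the letters with positions in $S$ leaves a word $u\setminus S$. A {\em run} of $u$ is a maximal block of equal consecutive letters. We write $\ell(I)$ for one plus the length of the longest run. This is the largest number of consecutive entries in monotone order in a permutation with descent set $I$.

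Given $\pi\in\S_{n+1}$, erase the cycle containing $n+1$ and relabel the other $m$ elements by $1,\dots,m$, keeping their order. We call the result the {\em remainder} $\rem(\pi)\in\S_m$. For instance, $(2,6)(4)(1,5,7,3,8)$ has remainder $(1,3)(2)=321$. The remainder is empty exactly when $\pi\in\C_{n+1}$.

Section~\ref{sec:main} states our results and describes a bijection on $\S_{n+1}$ that keeps both the remainder and the descents among the first $n$ entries. Its properties are proved in Section~\ref{sec:proof}. Sections~\ref{sec:consequences} and~\ref{sec:classes} treat the complete descent set, first for cycles and then for all classes.

\subsection{Related work}

The main theorem of Elizalde~\cite{Eli} is a bijection $\varphi:\C_{n+1}\to\S_n$ with $D(\varphi(\pi))=D(\pi)\cap[n-1]$. Baril~\cite{Bar} found a bijection between these sets that respects other statistics, and Liu~\cite{Liu} carried Elizalde's theorem over to cyclic signed permutations.

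For general cycle types, the basic tool is the correspondence of Gessel and Reutenauer~\cite{GR} between words and multisets of necklaces. Adin, Elizalde, Gessel and Roichman~\cite{AEGR} recently used it to find the distribution of descent sets when the relative order inside the cycles is prescribed. The bijections between permutations given there preserve a condition $D(\pi)\subseteq I$, and need not preserve $D(\pi)$.

Elizalde's theorem ignores the last possible descent. Elizalde and Troyka~\cite{ET} obtained a formula that takes it into account (see~\eqref{eq:ET} below), and they proposed the following uniform statement.

\begin{conj}[{\cite[Conjecture 5.1]{ET}}]\label{conj:ET}
As $n\to\infty$,
$$\max_{\emptyset\subsetneq I\subsetneq[n-1]}\left|\frac{n\,\beta_{(n)}(I)}{\beta(I)}-1\right|\longrightarrow0.$$
\end{conj}

They proved the convergence for almost all $I$ and for periodic $I$, extending Stanley's result on alternating permutations~\cite{StaAlt}. Related estimates, with irreducible characters in place of descent sets, are due to Swanson~\cite{Swa} for cycles and to Adin, Roichman and Tsilevich~\cite{ART} for many other classes.

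On a fixed conjugacy class, the {\em number} of descents is asymptotically normal, as shown by Fulman~\cite{Ful} when all cycles are long and by Kim and Lee~\cite{KL} in general. Kammoun~\cite{Kam} proved local convergence of the descent set for a large family of conjugation-invariant measures. Theorem~\ref{thm:class} below concerns all $n-1$ positions at once, and its threshold $n^{3/4}$ is not visible in a local limit. In the opposite direction, cycle types have been studied for riffle shuffles~\cite{DMP} and for standardized random words~\cite{Gue}. Up to inversion, these measures are mixtures of descent classes, whereas Theorem~\ref{thm:type} applies to each individual descent class.

\section{The main results}\label{sec:main}

\begin{theorem}\label{thm:bij}
For $n\ge1$ there is an explicit bijection $\Phi:\S_{n+1}\to\S_n\times\{0,1,\dots,n\}$ such that, whenever $\Phi(\pi)=(\sigma,m)$,
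\begin{enumerate}
\item $D(\sigma)=D(\pi)\cap[n-1]$;
\item the entries $1,\dots,m$ of $\sigma$, read from left to right, form $\rem(\pi)$;
\item $\sigma^{-1}(n)=\pi^{-1}(n+1)$ if $m<n$.
\end{enumerate}
\end{theorem}

The case $m=0$ is Elizalde's theorem. Our map on $\C_{n+1}$ is different from his, and unlike his it does not preserve weak excedances.

The other three theorems discard no descent. The first one settles Conjecture~\ref{conj:ET}.

\begin{theorem}\label{thm:cyc}
Let $n\ge400$ and $\emptyset\subsetneq I\subsetneq[n-1]$. Then
$$\frac1{n+1}\le\frac{\beta_{(n)}(I)}{\beta(I)}\le\frac1{n-1},$$
except for four sets when $n\equiv2\pmod4$. For such $n$, the ratio is $\frac{n}{(n-2)(n+1)}$ if the complement of $I$ is $\{2\}$ or $\{n-2\}$, and it is $\frac{n-4}{(n-1)(n-2)}$ if the complement is $\{1,2\}$ or $\{n-2,n-1\}$.
\end{theorem}

The upper bound is attained by $I=\{1\}$, and the lower bound by $I=\{2\}$ when $n$ is even. Hence the maximum in Conjecture~\ref{conj:ET} is asymptotic to $1/n$. We have not optimized the number $400$.

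For arbitrary cycle types we consider the total variation distances
$$\Delta(I)=\frac12\sum_{\lambda\vdash n}\left|\frac{\beta_\lambda(I)}{\beta(I)}-\frac{|\C_\lambda|}{n!}\right|,\qquad
\delta(\lambda)=\frac12\sum_{I\subseteq[n-1]}\left|\frac{\beta_\lambda(I)}{|\C_\lambda|}-\frac{\beta(I)}{n!}\right|.$$
The first measures the effect on the cycle type of conditioning a uniform permutation on its descent set. The second measures the effect on the descent set of conditioning on the cycle type. Limits refer to arbitrary sequences of sets or partitions with $n\to\infty$.

\begin{theorem}\label{thm:type}
For every $I\subseteq[n-1]$ we have $\Delta(I)\le11\,\ell(I)/n$. Moreover, $\Delta(I)\to0$ if and only if $\ell(I)=o(n)$.
\end{theorem}

Thus every limit law for the cycle type of a uniform permutation, such as the Poisson and Poisson--Dirichlet laws, holds in all descent classes with $\ell(I)=o(n)$.

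\begin{theorem}\label{thm:class}
We have $\delta(\lambda)\to0$ if and only if $m_1=o(n^{3/4})$, and $\delta(\lambda)\to1$ if $m_1/n^{3/4}\to\infty$. Moreover, there are numbers $\kappa_n$, lying between two positive absolute constants, such that uniformly over $n\ge2$ and $\lambda\vdash n$,
\begin{equation}\label{eq:class}
\delta(\lambda)=\kappa_n\,\frac{\left|\binom{m_1}2-m_2\right|}{n^{3/2}}+O\left(\Big(\frac{m_1+\sqrt n}{n^{3/4}}\Big)^3\right).
\end{equation}
\end{theorem}

For example, $\delta(\lambda)=O(n^{-1/2})$ on every class of derangements, and fixed-point-free involutions attain this order.

We now define $\Phi$, followed by the map $\Psi$ that will turn out to be its inverse. Lemma~\ref{lem:insert} will show that each insertion below can be made in exactly one way.

\subsection{The map $\Phi$}

Let $\pi\in\S_{n+1}$, and write the cycle containing $n+1$ as $(t_k,\dots,t_1,t_0)$ with $t_0=n+1$. Let $A_0$ be the set of the $m=n-k$ elements outside this cycle, and put $A_j=A_0\cup\{t_1,\dots,t_j\}$. Let $w^j$ be the subsequence of the one-line notation of $\pi$ with positions in $A_j$. Thus $w^j$ arises from $w^{j-1}$ by inserting the entry $\pi(t_j)=t_{j-1}$.

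Start with $\sigma^0=\rem(\pi)$. For $j=1,\dots,k$, form $\sigma^j$ by inserting $n+1-j$ into $\sigma^{j-1}$ at the place that makes $D(\sigma^j)=D(w^j)$. Set $\Phi(\pi)=(\sigma^k,m)$.

\begin{example}
Take $\pi=(2,6)(4)(1,5,7,3,8)=56847231$, so that $A_0=\{2,4,6\}$.
$$\begin{array}{c|c|l|l|l}
j&t_j&w^j&D(w^j)&\sigma^j\\ \hline
0&8&642&\{1,2\}&321\\
1&3&6\mathbf{8}42&\{2,3\}&3\mathbf{7}21\\
2&7&6842\mathbf{3}&\{2,3\}&3721\mathbf{6}\\
3&5&684\mathbf{7}23&\{2,4\}&372\mathbf{5}16\\
4&1&\mathbf{5}684723&\{3,5\}&3\mathbf{4}72516
\end{array}$$
The last row gives $\Phi(\pi)=(3472516,3)$.
\end{example}

\subsection{The map $\Psi$}

Given $(\sigma,m)$, put $k=n-m$, and let $\sigma^j$ be the subsequence of $\sigma$ formed by the entries that are at most $m$ or greater than $n-j$. Start with $A_0=[m]$, $w^0=\sigma^0$ and $t_0=\infty$. For $j=1,\dots,k$:
\begin{itemize}
\item Form $w^j$ by inserting $t_{j-1}$ into $w^{j-1}$ so that $D(w^j)=D(\sigma^j)$. Let $p$ be the position of the new entry.
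\item Choose a real number $t_j\notin A_{j-1}$ that is the $p$-th smallest element of $A_j=A_{j-1}\cup\{t_j\}$.
\end{itemize}
Adjoin the cycle $(t_k,\dots,t_1,t_0)$ to the permutation $\sigma^0$ of $A_0$, and relabel the elements by $1,\dots,n+1$ in increasing order. The result is $\Psi(\sigma,m)$.

\begin{example}
For $(\sigma,m)=(3472516,3)$ the insertions take place at positions $2,5,4,1$, and we may choose $t_1=1.5$, $t_2=4$, $t_3=2.5$, $t_4=0.5$. Relabeling $(1,3)(2)(0.5,\,2.5,\,4,\,1.5,\,\infty)$ gives back $(2,6)(4)(1,5,7,3,8)$.
\end{example}

\section{Properties of $\Phi$ and $\Psi$}\label{sec:proof}

An {\em extension} of a word $u$ is a word obtained by inserting one letter $\pm1$ into $u$. The following lemma is classical. It is the one-letter case of the fact that the descent sets of the shuffles of two sequences depend only on their lengths and descent sets \cite[Exercise 7.93]{EC2}. Insertion of a largest entry gives Viennot's encoding of permutations by chains of subwords~\cite{Vie}.

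\begin{lemma}\label{lem:insert}
Let $w$ be a sequence of $k\ge1$ distinct numbers with sign word $u$, and let $v$ be a number not in $w$. The sign words of the $k+1$ sequences obtained by inserting $v$ into $w$ are the extensions of $u$, each occurring once.
\end{lemma}

\begin{proof}
An insertion at an end adds a letter at that end. An insertion between $w_i$ and $w_{i+1}$ replaces $u_i$ by two letters, at least one of which equals $u_i$ by transitivity. So we always obtain an extension.

Suppose that placing $v$ in position $p$ and in position $p'>p$ gives the same sign word. Then $v,w_p,\dots,w_{p'-1}$ and $w_p,\dots,w_{p'-1},v$ have the same sign word. It follows that $v,w_p,\dots,w_{p'-1},v$ is strictly monotone, which is absurd.

Finally, $u$ has at most $k+1$ extensions. Indeed, by moving the new letter to the right end of its run, we may assume that it is either appended to $u$, or equal to $-u_i$ and placed just before $u_i$.
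\end{proof}

Since the set of extensions does not depend on $v$, both maps are well defined. (An insertion into the empty sequence involves no choice. In $\Psi$, the entries of $w^{j-1}$ are the elements of $A_0\cup\{t_0,\dots,t_{j-2}\}$, so $t_{j-1}$ is not among them.)

\begin{prop}\label{prop:properties}
The map $\Phi$ has properties (1)--(3) of Theorem~\ref{thm:bij}.
\end{prop}

\begin{proof}
Property (1) holds because $w^k=\pi(1)\dots\pi(n)$, and (2) holds because all inserted entries exceed $m$. For (3), we show that for $j\ge1$ the largest entries of $w^j$ and $\sigma^j$ have the same position. This is true for $j=1$ because $w^0$ and $\sigma^0$ are in the same relative order. If the common position is $p$ at one step, then each of the two positions is $p$ or $p+1$ at the next step. If they differed, $p$ would be a descent of one sequence and not of the other.
\end{proof}

\begin{prop}\label{prop:inverse}
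The map $\Phi$ is a bijection with inverse $\Psi$.
\end{prop}

\begin{proof}
Let $\Phi(\pi)=(\sigma,m)$, and use primes for the objects built in the computation of $\Psi(\sigma,m)$. The sequences $\sigma^j$ are the same in both computations. We claim that the map $A_j\cup\{t_0\}\to A'_j\cup\{t'_0\}$ that sends $A_0$ increasingly onto $A'_0$ and each $t_i$ to $t'_i$ is increasing, and that it takes $w^j$ to $w'^j$.

For $j=0$ this is the definition of the remainder. Suppose it holds for $j-1$. Then $t_{j-1}$ compares with the entries of $w^{j-1}$ as $t'_{j-1}$ does with those of $w'^{j-1}$. Both insertions produce the descent set $D(\sigma^j)$, so by Lemma~\ref{lem:insert} they occur at the same position. This position is both the rank of $t_j$ in $A_j$ and the rank of $t'_j$ in $A'_j$, which proves the claim for $j$.

The case $j=k$ gives $\Psi(\Phi(\pi))=\pi$. The domain and codomain of $\Phi$ both have $(n+1)!$ elements, so we are done.
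\end{proof}

Theorem~\ref{thm:bij} follows from these two propositions.

\section{Consequences}\label{sec:consequences}

\subsection{Exact results}

Sorting remainders by cycle type gives a bijective proof of the following identity, which could also be reached through necklaces and inclusion-exclusion as in \cite{GR,AEGR}.

\begin{corollary}
Let $\mu\vdash m\le n$ and $I\subseteq[n-1]$. The permutations $\pi\in\S_{n+1}$ with $D(\pi)\cap[n-1]=I$ whose cycles avoiding $n+1$ have type $\mu$ are equinumerous with the permutations $\sigma\in\S_n$ with $D(\sigma)=I$ in which the entries $1,\dots,m$ form a permutation of type $\mu$.
\end{corollary}

Let $\B_n$ be the set of signed permutations $\pi(1)\dots\pi(n)$, and let $D_B(\pi)\subseteq\{0,\dots,n-1\}$ be the descent set of $0,\pi(1),\dots,\pi(n)$, with positions numbered from $0$. The remainder is defined using the cycles of the unsigned permutation $|\pi|$, with each entry keeping its sign. The case $m=0$ of the next result contains the main theorem of~\cite{Liu}.

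\begin{prop}
Let $\mathcal H\subset\B_{n+1}$ be the set of elements whose number of negative entries has a given parity. There is a bijection $\pi\mapsto(\sigma,m)$ from $\mathcal H$ to $\B_n\times\{0,\dots,n\}$ such that $D_B(\sigma)=D_B(\pi)\setminus\{n\}$, the entries of $\sigma$ of absolute value at most $m$ form $\rem(\pi)$, and $\sigma$ has as many negative entries as $\pi(1)\dots\pi(n)$.
\end{prop}

\begin{proof}
Put a $0$ in front of every sequence. Inserting $v$ to the left of this $0$ prepends the letter $-\operatorname{sgn}(v)$ to the sign word. By Lemma~\ref{lem:insert}, the insertions to the right of the $0$ produce each of the other extensions once. So the available extensions depend on $v$ only through its sign.

We can therefore run $\Phi$ with the $t_j$ taken from $|\pi|$, inserting at step $j$ the number $\pm(n+1-j)$ with the sign of $\pi(t_j)$. These signs can be read from $\sigma$, so the proof of Proposition~\ref{prop:inverse} recovers $\pi$ up to the sign of $\pi(n+1)$, which is fixed by the parity. The map is thus injective, and both sets have $2^n(n+1)!$ elements.
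\end{proof}

\subsection{Deleting letters from a sign word}

All our estimates rest on the following consequence of Lemma~\ref{lem:insert}.

\begin{lemma}\label{lem:ratio}
Let $u$ have length $n-1$, and let $u'$ be obtained by deleting a letter from a run of length $r$. Then $\beta(u')\le\beta(u)$, and
$$\frac{r-1}n\le\frac{\beta(u')}{\beta(u)}\le\frac{r+1}n.$$
\end{lemma}

\begin{proof}
Count the pairs $(\pi,p)$ such that $\pi\in\S_n$ has sign word $u$ and the removal of $\pi(p)$ leaves a sequence with sign word $u'$. By Lemma~\ref{lem:insert}, there is exactly one pair for each choice of a value $v\in[n]$ and an arrangement of $[n]\setminus\{v\}$ with sign word $u'$. So there are $n\beta(u')$ pairs. Those with $v=n$ show that $\beta(u')\le\beta(u)$.

Now fix $\pi$, and let the run be $u_i\dots u_{i+r-1}$. Removing $\pi(p)$ deletes $u_{p-1}$ or $u_p$ from the sign word, and two deletions from $u$ give the same word only if they are made in the same run. Hence $(\pi,p)$ is counted whenever $i<p<i+r$, and only when $i\le p\le i+r$.
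\end{proof}

\begin{lemma}\label{lem:many}
If $u$ is the word of $I\subseteq[n-1]$ and $S\subseteq[n-1]$, then
$$\frac{\beta(u\setminus S)}{\beta(u)}\le\left(\frac{2\ell(I)}n\right)^{\lceil|S|/2\rceil}.$$
\end{lemma}

\begin{proof}
Among the letters to be deleted, choose $\lceil|S|/2\rceil\le n/2$ equal ones and delete them first. This never lengthens a run of that letter, so by Lemma~\ref{lem:ratio} each of these deletions multiplies $\beta$ by at most $\ell(I)/(n/2)$. The other deletions do not increase $\beta$.
\end{proof}

\subsection{The complete descent set of a cycle}

Let $u^S=\prod_{i\in S}u_i$, let $S_d=\{i\in[n-1]:d\nmid i\}$, and let $\mob$ be the M\"obius function. In this notation, \cite[Theorem 3.1(c)]{ET} states that
\begin{equation}\label{eq:ET}
n\,\beta_{(n)}(u)=\sum_{d\mid n}\mob(d)\,u^{S_d}\,\beta(u\setminus S_d).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
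Let $u$ be the word of $I$, and fix a longest run $R$. There are $c=n-\ell(I)\ge1$ letters outside $R$.

Suppose first that $c\ge3$. We claim that for every divisor $d>1$ of $n$,
\begin{equation}\label{eq:25}
\beta(u\setminus S_d)/\beta(u)\le25/n^2.
\end{equation}
If $c>3n/4$, then Lemma~\ref{lem:many} gives the stronger bound $2^{-n/4}$, because $|S_d|\ge n/2$. Otherwise put $b=\lceil c/2\rceil$, so that $2\le b\le2n/5$. The letters outside $R$ form a prefix and a suffix of $u$. Since $d\mid n$, at least $b$ of them have positions in $S_d$. Delete $b$ such letters, beginning with those equal to the letter of $R$. With this order, each of them is deleted from a run disjoint from $R$, which after $j$ deletions has length at most $c-j$. By Lemma~\ref{lem:ratio},
$$\frac{\beta(u\setminus S_d)}{\beta(u)}\le\prod_{j=0}^{b-1}\frac{c+1-j}{n-j}\le\left(\frac{2b+1}n\right)^b.$$
The logarithm of the right side is convex in $b$, so it suffices to look at $b=2$ and $b=2n/5$. The values there are $25/n^2$ and at most $0.81^{2n/5}<25/n^2$. This proves~\eqref{eq:25}.

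If $n$ has $k$ distinct prime factors, then~\eqref{eq:ET} has $2^k-1$ nonzero terms with $d>1$. We have $2^k-1\le n/26$, using $n\ge400$ when $k\le4$ and $n\ge2310\cdot2^{k-5}$ when $k\ge5$. Therefore
$$\left|\frac{n\,\beta_{(n)}(u)}{\beta(u)}-1\right|\le\frac{25}{26n}\le\frac1{n+1},$$
which implies both inequalities of the theorem.

Suppose now that $c\le2$. Reversing $u$ changes neither $\beta(u)$ nor~\eqref{eq:ET}, so we may assume that $I$ or its complement is one of the sets $J$ in the table below. If $I=J$, then $u^{S_d}\beta(u\setminus S_d)=(-1)^{|J|}$ for all $d>1$, except that the value is $(-1)^{|J|}(1-n/2)$ when $d=2\in J$. Passing to the complement multiplies the term of $d$ by $(-1)^{n-n/d}$. For $n>2$, both $\sum_{d\mid n}\mob(d)$ and $\sum_{d\mid n}\mob(d)(-1)^{n-n/d}$ vanish. Hence
$$n\,\beta_{(n)}(I)=\beta(I)+(-1)^{|J|}(\eta n/2-1),$$
where $\eta=0$ if $n$ is odd or $2\notin J$, and otherwise $\eta=1$ for $I=J$ and $\eta=(-1)^{n/2}$ for the complement. This gives the following values.
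$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
J&\beta(I)&\beta_{(n)}(I)&\beta/\beta_{(n)}\text{ if }\eta=0&\beta/\beta_{(n)}\text{ if }\eta=1\\ \hline
\{1\}&n-1&1&n-1&\\
\{1,n-1\}&n^2-3n+1&n-3&n+\frac1{n-3}&\\
\{2\}&\frac{(n-2)(n+1)}2&\frac{n-1-\eta}2&n-\frac2{n-1}&n+1\\
\{1,2\}&\frac{(n-1)(n-2)}2&\frac{n-3+\eta}2&n+\frac2{n-3}&n-1
\end{array}$$
All the quotients shown lie in $[n-1,n+1]$, and the cases with $\eta=-1$ are the stated exceptions.
\end{proof}

\section{Arbitrary cycle types and non-bijective proofs}\label{sec:classes}

We use the notation $h_k,e_k,p_\mu$ and the scalar product on symmetric functions from \cite[Chapter 7]{EC2}. For $J\subseteq[n-1]$, let $h_J$ be the product of the $h_k$ over the sizes $k$ of the intervals obtained by cutting $[n]$ after each element of $J$. If $u$ is the word of $I$, the ribbon Schur function $R_u=\sum_{J\subseteq I}(-1)^{|I\setminus J|}h_J$ is the Frobenius characteristic of a character $\chi_u$ of degree $\beta(u)$.

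The centralizer of $\pi\in\C_\lambda$ is isomorphic to $\prod_k\mathbb Z_k\wr\S_{m_k}$. Let $\omega_\pi$ be its linear character that is trivial on each $\S_{m_k}$ and takes each $k$-cycle of $\pi$ to a fixed primitive $k$-th root of unity. Inducing it to $\S_n$ gives the {\em higher Lie character}
\begin{equation}\label{eq:psi}
\psi^\lambda(g)=\sum_{\pi\in\C_\lambda,\ \pi g=g\pi}\omega_\pi(g),
\end{equation}
whose Frobenius characteristic is denoted by $L_\lambda$; see \cite[Chapter 8]{Reu}. We write $\wh\chi_u=\chi_u/\beta(u)$ and $\wh\psi^\lambda=\psi^\lambda/|\C_\lambda|$.

\begin{theorem}[{\cite[Theorem 2.1]{GR}}]\label{thm:GR}
For every $\lambda\vdash n$ and every word $u$ of length $n-1$, we have $\beta_\lambda(u)=\langle L_\lambda,R_u\rangle$.
\end{theorem}

Regard $i\in[n-1]$ as an edge joining $i$ and $i+1$. The components of a set $S$ of edges are then intervals of $[n]$. Let $\mu(S)\vdash n$ be the list of their sizes, let $\Pi(S)$ be the product of these sizes, and let $s(S)$ be the number of vertices that are not isolated. For a word $v$ of length $k-1$, let $q(v)=\beta(v)/k!$, which is the probability that $k$ independent uniform numbers in $[0,1]$ have sign word $v$. Define
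$$\nu_S(u)=u^S\,q(u\setminus S).$$
The next lemma is the commutative form of an expansion of ribbons in~\cite{GKLLRT}.

\begin{lemma}\label{lem:expand}
We have $R_u=\sum_{S\subseteq[n-1]}\nu_S(u)\,p_{\mu(S)}/\Pi(S)$. Consequently, $\chi_u(\mu)$ is the average of $u^S\beta(u\setminus S)$ over the sets $S$ with $\mu(S)=\mu$.
\end{lemma}

\begin{proof}
From $\sum_k h_kz^k=\exp\sum_k p_kz^k/k$ we get
$$h_J=\sum_{S\cap J=\emptyset}a(S,J)\,p_{\mu(S)}/\Pi(S).$$
Here $a(S,J)$ is the product, over the intervals cut out by $J$, of $1/j!$, where $j$ is the number of components of $S$ in the interval. If independent uniform numbers are attached to the components of $S$, then $a(S,J)$ is the probability that they descend only across edges of $J$. By inclusion-exclusion,
$$\sum_{J\subseteq I\setminus S}(-1)^{|I\setminus J|}a(S,J)=(-1)^{|I\cap S|}q(u\setminus S)=\nu_S(u).$$
For the second statement, note that $\langle p_\mu,p_\mu\rangle=\Pi(S)\prod_im_i(\mu)!$ and that there are $(n-|S|)!/\prod_im_i(\mu)!$ sets $S$ with $\mu(S)=\mu$.
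\end{proof}

\subsection{Prescribing the descent set}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
Let $u$ be the word of $I$, and let $\ell=\ell(I)$. By Theorem~\ref{thm:GR},
$$\frac{\beta_\lambda(I)}{\beta(I)}-\frac{|\C_\lambda|}{n!}=\frac1{n!}\sum_{g\ne\mathrm{id}}\psi^\lambda(g)\wh\chi_u(g).$$
By~\eqref{eq:psi}, $\sum_\lambda|\psi^\lambda(g)|$ is at most the order of the centralizer of $g$. Hence $2\Delta(I)\le\sum_{\mu\ne(1^n)}|\wh\chi_u(\mu)|$. For $k\ge1$, at most $2^{k-1}$ partitions of $n$ have $n-k$ parts, and they correspond to sets $S$ of size $k$. If $\ell/n\le1/11$, Lemmas~\ref{lem:expand} and~\ref{lem:many} give
$$\Delta(I)\le\frac12\sum_{k\ge1}2^{k-1}\left(\frac{2\ell}n\right)^{\lceil k/2\rceil}=\frac{3\ell/n}{1-8\ell/n}\le\frac{11\ell}n.$$
For $\ell/n>1/11$ the bound is trivial.

It remains to show that $\Delta(I)\to0$ forces $\ell/n\to0$. We first check that $\wh\chi_u$ is asymptotically multiplicative, a phenomenon familiar from the boundary theory of zigzag diagrams~\cite{GO}. Let $x_i=u_ir_i/n$, where $r_i$ is the length of the run containing $u_i$. For sets $S$ of bounded size,
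$$u^S\beta(u\setminus S)/\beta(u)=\prod_{i\in S}x_i+O(1/n).$$
Indeed, if $S$ contains no whole run, then no runs merge during the deletions, and we apply Lemma~\ref{lem:ratio} repeatedly. If $S$ contains a whole run, then that run has bounded length, and both sides are $O(1/n)$ by the same lemma.

Fix $d_1,\dots,d_j\ge2$ and let $\mu=(d_1,\dots,d_j,1,\dots,1)$. A uniform set $S$ with $\mu(S)=\mu$ is obtained by placing $j$ intervals independently and conditioning on their being disjoint, an event of probability $1-O(1/n)$. Since also $\sum_i|x_i-x_{i+1}|\le2$, Lemma~\ref{lem:expand} gives
$$\wh\chi_u(\mu)=y_{d_1}\cdots y_{d_j}+O(1/n),\qquad\text{where }y_d=\frac1n\sum_ix_i^{d-1}.$$

Suppose that $\Delta(I)\to0$ along a sequence on which $\ell/n$ is bounded away from $0$. Pass to a subsequence on which every $y_d$ converges. For a homogeneous symmetric function $f$, put $\Theta_n(f)=\langle fp_1^{n-\deg f},R_u\rangle/\beta(u)$. We have shown that $\Theta_n$ converges to a ring homomorphism $\Theta$ with $\Theta(p_d)=\lim y_d$. Since $y_3\ge((\ell-1)/n)^3$, we have $\Theta(p_3)>0$.

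The definition of $L_\lambda$ gives $L_{\mu\cup(1^j)}=h_jL_\mu$ when $m_1(\mu)=0$, and Theorem~\ref{thm:GR} gives $\sum_{\lambda\vdash n}L_\lambda=p_1^n$. Since $\sum_i(-1)^ie_i$ is the inverse of $\sum_ih_i$, it follows, as in~\cite{GR}, that
$$\sum_{\lambda\vdash n,\ m_1=j}\frac{\beta_\lambda(I)}{\beta(I)}=\sum_{i=0}^{n-j}(-1)^i\,\Theta_n(h_je_i).$$
The left side tends to $e^{-1}/j!$ because $\Delta(I)\to0$. The numbers $\Theta_n(h_je_i)$ are nonnegative and nonincreasing in $i$, since $R_u$ and $p_1e_i-e_{i+1}$ are Schur positive. Taking $j=2$ shows that $\Theta(h_2)>0$. So $\Theta(e_2)=1-\Theta(h_2)<1$, and Schur positivity of $e_2^i-e_{2i}$ gives $\Theta(e_{2i})\le\Theta(e_2)^i\to0$. The alternating sum lies between any two consecutive partial sums, so we may pass to the limit:
$$e^{-1}/j!=\Theta(h_j)\sum_{i\ge0}(-1)^i\Theta(e_i).$$
Comparing with $j=0$ yields $\Theta(h_j)=1/j!$ for all $j$. This forces $\Theta(p_3)=0$, a contradiction.
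\end{proof}

\subsection{Prescribing the cycle type}

Let $P_\lambda(u)=\beta_\lambda(u)/|\C_\lambda|$, and let $\|f\|=\sum_u|f(u)|$, so that $2\delta(\lambda)=\|P_\lambda-q\|$. Theorem~\ref{thm:GR} and Lemma~\ref{lem:expand} give
\begin{equation}\label{eq:G}
P_\lambda=q+\sum_{s=2}^nG_s,\qquad G_s=\sum_{s(S)=s}\frac{\wh\psi^\lambda(\mu(S))}{\Pi(S)}\,\nu_S.
\end{equation}
We need two lemmas: one bounds the coefficients, and the other captures the cancellation among the $\nu_S$. Below, $C_0,C_1,\dots$ are positive absolute constants.

\begin{lemma}\label{lem:char}
If $g\in\S_n$ moves exactly $s\ge2$ points, then $|\wh\psi^\lambda(g)|\le(2eM/n)^s$, where $M=\max(m_1,n^{1/2}s^{1/4})$.
\end{lemma}

\begin{proof}
Let $A$ be the set of moved points, and let $\pi$ be uniform in $\C_\lambda$. By~\eqref{eq:psi}, it suffices to bound the probability that $\pi$ commutes with $g$. In that event, $\pi$ restricts to a permutation $\tau$ of $A$ commuting with $g|_A$.

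Give each fixed point of $\tau$ weight $m_1$ and each longer cycle weight $n$, and let $W(\tau)$ be the product of the weights. Then
\begin{equation}\label{eq:restrict}
\Pr(\pi|_A=\tau)\le W(\tau)(e/n)^s.
\end{equation}
To see this, write $\pi=f^{-1}\pi_0f$ with $\pi_0$ fixed and $f$ uniform in $\S_n$. The restriction $f|_A$ is uniform among $n!/(n-s)!\ge(n/e)^s$ injections. An injection satisfying $f\tau=\pi_0f$ is determined by its value at one point of each cycle of $\tau$, and it maps fixed points to fixed points. So there are at most $W(\tau)$ of them.

Let the cycles of $g|_A$ have lengths $d_1,\dots,d_j\ge2$. Each $\tau$ commuting with $g|_A$ induces a permutation $\bar\tau\in\S_j$ of these cycles, and each $\bar\tau$ comes from at most $d_1\cdots d_j$ choices of $\tau$. Consider a cycle of $\bar\tau$ made of $r$ cycles of $g$, which have a common length $d$. We claim that its $rd$ points contribute at most $M^{rd}s^{1-r}$ to $W(\tau)$. For $r=1$ this follows from $m_1\le M$ and $n\le M^2$. For $r\ge2$ these points form at most $d$ cycles of $\tau$, so they contribute at most $n^d$, while
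$$M^{rd}\ge n^d\,n^{(r-2)d/2}\,s^{rd/4}\ge n^ds^{r-1}.$$
Thus $W(\tau)\le M^ss^{\operatorname{cyc}(\bar\tau)-j}$, where $\operatorname{cyc}$ counts cycles. Since
$$\sum_{\bar\tau\in\S_j}s^{\operatorname{cyc}(\bar\tau)-j}=\prod_{i=0}^{j-1}(1+i/s)\le2^j,$$
we get $\sum_\tau W(\tau)\le M^s\prod_i(2d_i)\le(2M)^s$. Now apply~\eqref{eq:restrict}.
\end{proof}

\begin{lemma}\label{lem:norm}
If $2\le s\le n$ and the real numbers $\gamma_S$ satisfy $|\gamma_S|\le1$, then
$$\Big\|\sum_{s(S)=s}\gamma_S\nu_S\Big\|\le C_1^s\,(n/s)^{s/4}.$$
\end{lemma}

\begin{proof}
We will prove that if $0<\theta\le1/8$ and $|\gamma_S|\le\theta^{s(S)}$ for all $S\subseteq[n-1]$, then
\begin{equation}\label{eq:norm}
\Big\|\sum_S\gamma_S\nu_S\Big\|\le\exp(C_0n\theta^4).
\end{equation}
The lemma follows by taking $\theta=\frac18(s/n)^{1/4}$ and rescaling by $\theta^{-s}$.

We first break the sign word into independent pieces. For a coloring $c\in\{0,1\}^n$, call the maximal monochromatic intervals of $[n]$ its {\em segments}. Call $u$ {\em compatible} with $c$ if $u_i=c_{i+1}-c_i$ whenever $c_i\ne c_{i+1}$, and let $u_B$ be the part of $u$ on the edges inside a segment $B$. Coloring independent uniform numbers according to whether they exceed $1/2$ shows that $q(u)=2^{-n}\sum_c\prod_Bq(u_B)$, summed over the $c$ compatible with $u$. The same identity for $u\setminus S$ reads
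$$\nu_S(u)=2^{-n}\sum_c\prod_B2^{|T_B|}\nu_{T_B}(u_B).$$
Here the sum is over the compatible $c$ for which every edge of $S$ lies inside a segment, and $T_B$ is the set of edges of $S$ inside $B$.

Fix $c$. Let the $V_B$ be independent random words with law $q$, one on each segment, and put $Y_{B,T}=2^{|T|}\nu_T(V_B)/q(V_B)$. By the triangle inequality, the left side of~\eqref{eq:norm} is at most the average over $c$ of
$$N(c)=\E\,\Big|\sum_{(T_B)}\gamma_{\bigcup T_B}\prod_BY_{B,T_B}\Big|.$$
We have $Y_{B,\emptyset}=1$. If $|B|=r$ and $T\ne\emptyset$, then
$$\E Y_{B,T}=0,\qquad \E|Y_{B,T}|=4^{|T|},\qquad|Y_{B,T}|\le(2r)^{|T|}.$$
The first two follow by summing over the letters in $T$, and the third from $\beta(v\setminus T)\le\beta(v)$. A set $T$ of edges inside $B$ is determined by the left endpoints and sizes of its nontrivial components. So for $0<y\le1/(2\theta)$,
\begin{equation}\label{eq:T}
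\sum_T\theta^{s(T)}y^{|T|}\le\Big(1+\sum_{k\ge1}\theta^{k+1}y^k\Big)^r\le\exp(2r\theta^2y).
\end{equation}

Call $B$ {\em short} if $4r\theta\le1$, and {\em long} otherwise. For short $B$, taking $y=2r$ in~\eqref{eq:T} gives
$$\sum_{T\ne\emptyset}\theta^{s(T)}|Y_{B,T}|\le e^{4r^2\theta^2}-1\le8r^2\theta^2=:\eps_B.$$
For long $B$, taking $y=4$ gives
$$\sum_T\theta^{s(T)}\E|Y_{B,T}|\le e^{r/8}\le(4r\theta)^4e^{r/8}.$$

Fix the sets $T_B$ on the long segments, and let $s'$ be the sum of their values $s(T_B)$. For a family $\F$ of short segments, let $Z_\F$ be the sum of $\gamma_{\bigcup T_B}\prod_{B\in\F}Y_{B,T_B}$ over the choices on the short segments in which $T_B\ne\emptyset$ exactly for $B\in\F$. Then $|Z_\F|\le\theta^{s'}\prod_{B\in\F}\eps_B$. Also, $Z_\F$ depends only on the $V_B$ with $B\in\F$, and it has mean zero in each of them. So, as in Hoeffding's decomposition, the $Z_\F$ are pairwise orthogonal, and
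$$\E\Big|\sum_\F Z_\F\Big|\le\Big(\sum_\F\E Z_\F^2\Big)^{1/2}\le\theta^{s'}\prod_{B\text{ short}}(1+\eps_B^2)^{1/2}.$$
Summing over the choices on the long segments and using independence, we obtain
$$N(c)\le\prod_B(1+b_{|B|}),\qquad\text{where }b_r=(4r\theta)^4e^{r/8}.$$

Expand this product as a sum over families of segments. For a uniform coloring, given disjoint intervals of sizes $r_1,r_2,\dots$ are all monochromatic with probability $\prod_i2^{1-r_i}$. There are at most $n$ intervals of each size, so the average of $N(c)$ is at most $\exp(n\sum_{r\ge1}2^{1-r}b_r)$. Since $e^{1/8}<2$, this proves~\eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $x=(m_1+\sqrt n)/n^{3/4}$. Lemmas~\ref{lem:char} and~\ref{lem:norm} give $\|G_s\|\le(C_2x)^s$ for all $s\ge2$.

A permutation $\pi$ commutes with a transposition exactly when it fixes both transposed points or exchanges them, and $\omega_\pi$ then takes the value $1$ or $-1$, respectively. So $\wh\psi^\lambda(2,1^{n-2})=\big(\binom{m_1}2-m_2\big)/\binom n2$, and
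$$\frac12\|G_2\|=\kappa_n\frac{\left|\binom{m_1}2-m_2\right|}{n^{3/2}},\qquad\text{where }\kappa_n=\frac{\sqrt n}{2(n-1)}\Big\|\sum_{i=1}^{n-1}\nu_{\{i\}}\Big\|.$$
If $C_2x\le1/2$, summing over $s\ge3$ in~\eqref{eq:G} gives~\eqref{eq:class}. Otherwise~\eqref{eq:class} holds because $\delta(\lambda)\le1$ and $\|G_2\|\le(C_2x)^2$ are both $O(x^3)$. In particular, $m_1=o(n^{3/4})$ implies $\delta(\lambda)\to0$.

Lemma~\ref{lem:norm} with $s=2$ bounds $\kappa_n$ from above. For a lower bound, sum $\nu_{\{i\}}(u)$ over the words $u$ with at most $k$ negative letters. For each $i$, the result is the probability that a uniform element of $\S_{n-1}$ has exactly $k$ descents. The number of descents has variance $O(n)$, since nonadjacent descents are independent. By Chebyshev's inequality, this probability is at least $1/(C_3\sqrt n)$ for some $k$. Hence $\kappa_n\ge1/(2C_3)$.

It remains to bound $\delta(\lambda)$ from below when $m_1$ is large. We use the first two moments of $X=\sum_iu_i$, which is an affine function of the number of descents (compare \cite{Ful,KL}). Let $T$ consist of one edge or of two nonadjacent edges. The sum $\sum_uu^T\nu_S(u)$ vanishes when $S\not\subseteq T$, by summing over a letter in $S\setminus T$. It also vanishes when $S\subsetneq T$, because under $q$ each letter has mean zero and nonadjacent letters are independent. For $S=T$ it equals $2^{|T|}=\Pi(T)$. Hence, by~\eqref{eq:G},
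$$\sum_uu^TP_\lambda(u)=\wh\psi^\lambda(\mu(T))=(m_1/n)^{2|T|}+O(1/n).$$
In the last step, the main term comes from the permutations in~\eqref{eq:psi} that fix all $2|T|$ moved points, and the others contribute $O(1/n)$ by~\eqref{eq:restrict}.

It follows that $X$ has variance $O(n)$ under $P_\lambda$, and its mean is
$$a=\frac{m_1(m_1-1)-2m_2}n\ge\frac{m_1^2}n-1.$$
Under $q$ it has mean $0$ and variance $O(n)$. By the Cauchy--Schwarz inequality,
\begin{align*}
a^2&=\Big(\sum_u\big(X(u)-\tfrac a2\big)\big(P_\lambda(u)-q(u)\big)\Big)^2\\
&\le2\delta(\lambda)\sum_u\big(X(u)-\tfrac a2\big)^2\big(P_\lambda(u)+q(u)\big)\le\delta(\lambda)\,(a^2+C_4n).
\end{align*}
So $\delta(\lambda)$ stays away from $0$ along any sequence on which $m_1/n^{3/4}$ does, and $\delta(\lambda)\to1$ when $m_1/n^{3/4}\to\infty$.
\end{proof}

\end{document}
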